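\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}

\begin{document}

\title[Hyperbolicity of invariant Stein domains]{On hyperbolicity of Stein domains invariant under a compact Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact connected Lie group $U$ act on a Stein manifold $X$ whose complexification consists of finitely many $U^\C$-orbits. We show that $X$ is Kobayashi hyperbolic and taut unless it contains a non-trivial orbit of a complex one-parameter subgroup. If the complexification is homogeneous or spherical, hyperbolicity is also equivalent to the existence of a bounded equivariant realization. In contrast with Reinhardt domains, such manifolds need not be complete hyperbolic. For the $SU(2)$-equivariant punctured disc bundles in a non-trivial line bundle over the affine quadric, completeness is characterized by the divergence of an integral.
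\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a pseudoconvex Reinhardt domain in $\C^n$ containing no entire curve, i.e.\ no non-constant holomorphic image of $\C$. Zwonek (\cite{Zwo}) proved that $D$ is then Kobayashi hyperbolic, taut, complete, and biholomorphic to a bounded Reinhardt domain. It is natural to ask how much of this survives when the torus is replaced by an arbitrary compact group.

A non-abelian case was studied by Iannuzzi (\cite{Ian}). The line bundles $L^m$, $m\in\mathbb Z$, over the affine quadric $Q^2$ contain $SU(2)$-equivariant disc bundles $\Omega_\rho$, described by even positive functions $\rho(h)$ with $\rho(0)=1$. He showed that the Stein ones all lie in the bundle given by $\rho_{max}(h)=(\cosh 2h)^{|m|/2}$, and that for $\rho\neq\rho_{max}$ the punctured bundle $\Omega^*_\rho$ is Kobayashi hyperbolic (\cite{Ian}, Thm.~5.4). The proof uses that the quotient by the symmetry group is a plane region with explicit coordinates.

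Here $U$ is any compact connected Lie group, $G=U^\C$, and $X$ is a connected Stein manifold on which $U$ acts by biholomorphisms. By a theorem of Heinzner, $X$ is a domain in a Stein $G$-manifold $Y=G\cdot X$ (cf.\ Sect.~2). We assume that $Y$ consists of finitely many $G$-orbits. This covers all $U$-invariant Stein domains in $G$ or in a Stein homogeneous space of $G$, whatever the codimension of the $U$-orbits. It also covers all spherical Stein manifolds (\cite{AkHe}), in particular Reinhardt domains and the bundles $\Omega_\rho$ and $\Omega_\rho^*$. Our main result is the following (Thm.~\ref{MAIN}).

\medskip\noindent
{\it Either $X$ contains a non-trivial orbit of a complex one-parameter subgroup of $G$, or $X$ is Kobayashi hyperbolic and taut. In the latter case, if $Y$ is homogeneous or spherical, $X$ embeds equivariantly as a bounded subset of a finite dimensional $G$-module.}

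\medskip
The finiteness assumption cannot be weakened to the existence of an open orbit (Rem.~\ref{SHARP}). Whether the bounded realization exists when $Y$ is neither homogeneous nor spherical is left open. As applications, we list the non-hyperbolic $SU(2)$-invariant Stein domains of $SL(2,\C)$ (Cor.~\ref{SL2}), and we extend Iannuzzi's theorem, with the stronger conclusions above, from the sphere to all irreducible compact Hermitian symmetric spaces (Thm.~\ref{HERM}).

The remaining part of Zwonek's theorem, completeness, turns out to be false for non-abelian groups. It already fails over the quadric, where it can be decided exactly (Thm.~\ref{COMPLETE}).

\medskip\noindent
{\it For $m\neq0$, a Stein punctured disc bundle $\Omega_\rho^*\subset L^m$ is complete hyperbolic if and only if $\int_0^\infty e^{-2h}\log\rho(h)\,dh=\infty$.}

\medskip
Taut, incomplete domains have been known since Rosay's example (\cite{Ros}); see \cite{JaPf} and the recent \cite{Edi} for balanced ones. As in those constructions, incompleteness is detected by a chain of large discs.

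The main tool is a global plurisubharmonic defining function of $X$ which is Lipschitz along the $G$-orbits. It is an extremal function of Siciak type, built from highest weight vectors. For earlier uses of representations in describing invariant domains and hulls see \cite{Las} and \cite{FaBo}. We also use Sibony's hyperbolicity argument (\cite{Sib}), a variant of the core of a manifold (\cite{HST}, \cite{PoSh}), and the $L^2$-estimates of H\"ormander and Demailly (\cite{Dem}).

\section{Invariant Stein domains}

Here we fix the setting and describe the hulls of invariant compact sets. Heinzner's theorem (\cite{Hei}) realizes $X$ as a $U$-invariant Runge domain in a Stein manifold $Y$ with a holomorphic $G$-action, such that $Y=G\cdot X$. If the invariant holomorphic functions on $Y$ are constant, then by Snow's slice theorem (\cite{Sno}, Sect.~5) $Y$ is equivariantly biholomorphic to an affine variety $G\times_HW$, where $H\subset G$ is reductive and $W$ is an $H$-module. So our standing assumption is:

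\medskip\noindent
$(*)$ {\it $Y=G\times_HW$ has positive dimension and finitely many $G$-orbits, and $X$ is a $U$-invariant, Stein, Runge domain in $Y$ which meets every orbit.}

\medskip
The algebra $\C[Y]$ of regular functions is dense in $\mathcal O(X)$, and the $\C[Y]$-hull $\widehat C$ of a compact set $C\subset X$ lies in $X$. One calls $Y$ {\it spherical} if a Borel subgroup of $G$ has an open orbit. In that case the number of $G$-orbits is automatically finite and $\C[Y]$ is multiplicity free. In the homogeneous case $W=0$, the following standard fact allows one to check $(*)$.

\begin{lemma}\label{RUNGE}
Let $X\subset G/H$ be a $U$-invariant domain whose preimage $\Omega\subset G$ is connected. Then every $U$-finite function in $\mathcal O(X)$ extends to a regular function on $G/H$. In particular $X$ is Runge.
\end{lemma}

\begin{proof}
The pull-back of such a function agrees with a matrix coefficient of $G$ on one $U$-orbit. This orbit is maximally totally real, so the two agree on $\Omega$. The matrix coefficient is right $H$-invariant on $\Omega$, hence on $G$. Finally, $U$-finite functions are dense by the Peter--Weyl theorem.
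\end{proof}

Regard $G$ as a closed subgroup of a special linear group, with $U$ unitary, and let $\|g\|$ be the Hilbert--Schmidt norm. Fix an invariant scalar product on $\mathfrak u$ and extend it to a Hermitian one on $\g$. For $g=k\exp\xi$, with $k\in U$ and $\xi\in i\mathfrak u$, put $|g|=|\xi|$. Then $|g^{-1}|=|g|$, and $B_r=\{|g|\le r\}$ is compact and $U$-biinvariant.

Fix a maximal torus $T\subset U$ and a Borel subgroup $T^\C N$. Call $f\in\C[Y]$ {\it primitive} if it is a highest weight vector, and denote its weight by $\lambda_f$. Since $G$-invariant functions are constant, $\lambda_f\ne0$ unless $f$ is constant. Put $M_f(y)=\max_{k\in U}|f(ky)|$. The Iwasawa decomposition $g=n\exp(\eta)k$, with $\eta\in i\mathfrak t$, satisfies $|\eta|\le|g|$, and $|f(gy)|=e^{-\lambda_f(\eta)}|f(ky)|$. Therefore
\begin{equation}\label{GROWTH}
\max_{B_r\cdot y}|f|=e^{r|\lambda_f|}M_f(y).
\end{equation}

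\begin{lemma}\label{HULL}
Let $C\subset Y$ be compact and $U$-invariant, and let $y\notin\widehat C$. Then $M_f(y)>\max_C|f|$ for some primitive $f$.
\end{lemma}

\begin{proof}
Suppose not, and write $\|\cdot\|_C$ for the maximum modulus on $C$. Let $F$ belong to a finite dimensional submodule $E\subset\C[Y]$. For each irreducible representation occurring in $E$, let $d_\lambda$ be its dimension and $e_\lambda$ a unit highest weight vector. By Schur orthogonality the operator
$$P_\lambda=d_\lambda\int_U\overline{\langle ke_\lambda,e_\lambda\rangle}\,k\,dk$$
projects $E$ onto its highest weight vectors of weight $\lambda$, and
$$F=\sum_\lambda d_\lambda\int_U kP_\lambda k^{-1}F\,dk.$$
Since $\|P_\lambda k^{-1}F\|_C\le d_\lambda\|F\|_C$, our assumption gives
$$|F(y)|\le\sum_\lambda d_\lambda^2\,\|F\|_C\le(\dim E)^2\|F\|_C.$$
Now $F^j$ lies in a submodule of dimension at most $(j+1)^{\dim E}$. Apply the inequality to $F^j$ and take $j$-th roots. This gives $|F(y)|\le\|F\|_C$ for all $F$, a contradiction.
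\end{proof}

\section{A defining function}

We first show that $X$ is a sublevel set of a function defined on all of $Y$. Smoothing this function will then reveal the complex orbits contained in $X$.

\begin{prop}\label{DEF}
There is a continuous plurisubharmonic function $\psi\ge-1$ on $Y$ such that $X=\{\psi<0\}$ and
\begin{equation}\label{LIP}
|\psi(gy)-\psi(y)|\le|g|\qquad\text{for all } g\in G,\ y\in Y.
\end{equation}
\end{prop}

\begin{proof}
Exhaust $X$ by an increasing sequence of $U$-invariant compact sets $C_j$, such that the interior of $C_1$ meets every $G$-orbit. Let $\psi_j$ be the upper semicontinuous regularization of
$$\sup_f\ \frac1{|\lambda_f|}\log\frac{M_f}{\max_{C_j}|f|},$$
where $f$ runs over the non-constant primitive functions. By (\ref{GROWTH}) the supremum is at most $r$ on $B_rC_1$, and every compact subset of $Y$ lies in such a set. Hence $\psi_j$ is plurisubharmonic. Again by (\ref{GROWTH}), $\psi_j(gy)\le\psi_j(y)+|g|$. The sequence $\psi_j$ decreases, so $\psi=\max(-1,\lim\psi_j)$ is plurisubharmonic and satisfies (\ref{LIP}).

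If $y\notin X$, then $\psi_j(y)>0$ for all $j$ by Lemma~\ref{HULL}, so $\psi(y)\ge0$. If $y\in X$, choose $r>0$, $j$ and a neighbourhood $V$ of $y$ with $B_rV\subset C_j$. Then (\ref{GROWTH}) gives $\psi_j(y)\le-r$. Thus $X=\{\psi<0\}$.

It remains to prove lower semicontinuity. Suppose that it fails at $y$. Among the orbits containing a sequence $y_j\to y$ with $\lim\psi(y_j)<\psi(y)$, choose one of least dimension, say $O$. By (\ref{LIP}), $\psi$ is continuous on each orbit, so $y\in\overline O\setminus O$. Let $\pi:\widetilde O\to\overline O$ be an equivariant resolution of singularities which is an isomorphism over $O$. Put $E=\pi^{-1}(\overline O\setminus O)$ and $\tilde\psi=\psi\circ\pi$. We may assume that $y_j$ converges in $\widetilde O$, and we work in coordinates near the limit. Let $y_j'\in E$ be a point nearest to $y_j$, and let $r_j=|y_j-y_j'|$, so that $r_j\to0$.

The vector fields of $\g$ span the tangent space off $E$. By (\ref{LIP}) and \L ojasiewicz's inequality, $\tilde\psi$ is locally Lipschitz off $E$, with constant at most $c\,{\rm dist}(\cdot,E)^{-l}$ for some $c$ and $l\ge1$. Let $m_j(r)$ be the maximum of $\tilde\psi$ on the closed ball of radius $r$ about $y_j$. Then
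$$m_j(r_j^{l+1})\le\psi(y_j)+o(1),\qquad m_j(r_j^{1/2})\le\psi(y)+o(1),$$
the second by upper semicontinuity. Since $m_j$ is convex in $\log r$,
$$\psi(\pi(y_j'))\le m_j(r_j)\le\frac{\psi(y_j)+2l\,\psi(y)}{2l+1}+o(1).$$
Thus $\pi(y_j')\to y$ and $\limsup\psi(\pi(y'_j))<\psi(y)$. A subsequence of these points lies in a single orbit of $\overline O\setminus O$, which contradicts the choice of $O$.
\end{proof}

For a function $\sigma\ge0$ on $G$ put $\phi_\sigma(y)=\int_G\psi(gy)\sigma(g)\,dg$, where $dg$ is Haar measure. Let $\phi=\phi_{\sigma_0}$, where $\sigma_0$ is the multiple of $e^{-\|g\|^2}$ with integral one. Then $\phi$ is continuous and plurisubharmonic, and $\phi-\psi$ is bounded by (\ref{LIP}). The formula
\begin{equation}\label{TRANS}
\phi_\sigma(\gamma y)=\int_G\psi(gy)\,\sigma(g\gamma^{-1})\,dg
\end{equation}
shows that $\phi$ is smooth on each orbit. So is $\phi_\sigma$ for $\sigma\in C_c^\infty(G)$.

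\begin{prop}\label{DICH}
Either the restriction of $\phi$ to every orbit is strictly plurisubharmonic, or there are $x\in X$ and $\xi\in\g$ with $\xi\cdot x\ne0$ and
$$\psi(g\exp(\zeta\xi)x)=\psi(gx)\qquad\text{for all } g\in G,\ \zeta\in\C.$$
In the second case $X$ contains the entire curve $\exp(\C\xi)x$.
\end{prop}

\begin{proof}
Assume that the Levi form of $\phi|_{G\cdot y}$ vanishes on the vector $\xi\cdot y\ne0$. Let $0\le\sigma\in C_c^\infty(G)$. For small $\varepsilon>0$, both $\phi_\sigma$ and $\phi-\varepsilon\phi_\sigma=\phi_{\sigma_0-\varepsilon\sigma}$ are plurisubharmonic. Hence the Laplacian of $\zeta\mapsto\phi_\sigma(\exp(\zeta\xi)y)$ vanishes at $0$. By (\ref{TRANS}), applying this to the translates of $\sigma$ shows that it vanishes on all of $\C$. A harmonic function on $\C$ which is bounded below is constant. Letting $\sigma$ tend to the point mass at $g$, we obtain $\psi(g\exp(\zeta\xi)y)=\psi(gy)$. Finally choose $\gamma\in G$ with $x=\gamma y\in X$, and replace $\xi$ by $Ad_\gamma\xi$.
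\end{proof}

\section{Some bounded functions}

Throughout this section $\phi$ is assumed to be strictly plurisubharmonic on every orbit. We construct holomorphic functions on the orbits, and plurisubharmonic functions on $Y$, which are bounded above on $X$.

We use the following result of Demailly (\cite{Dem}). Let $O$ be a quasi-projective manifold of dimension $n$, so that it admits a complete K\"ahler metric, and let $\omega$ be any K\"ahler form on $O$. Consider a line bundle with a possibly singular metric whose curvature is at least $\omega$. Then every square integrable, $\bar\partial$-closed $(n,1)$-form with values in this bundle is $\bar\partial$ of a square integrable $(n,0)$-form.

\begin{lemma}\label{L2}
Let $O$ be an orbit. There is $F\in\mathcal O(O)$, taking prescribed values at finitely many given points, such that $F(y)\to0$ as $y$ leaves the compact subsets of $O$ with $\psi(y)\le0$.
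\end{lemma}

\begin{proof}
We may assume $n=\dim O>0$. Give $G$ its right invariant Hermitian metric, and give $O$ the quotient metric defined by the surjections $\g\to T_yO$. Let $\mu$ be the associated volume form. Every orbit map $a_y:G\to O$, $g\mapsto gy$, is a Riemannian submersion. The bundle $\Lambda^nTO$ is a quotient of the trivial Hermitian bundle with fiber $\Lambda^n\g$, so its curvature is semipositive. The $(n,0)$-forms with values in it are just functions, with norm $\int|F|^2d\mu$.

Let $\tau$ have compact support, be equal to $2n\log|z-p|$ in coordinates near each given point $p$, and be smooth elsewhere. For large $k$ one has $i\partial\bar\partial(k\phi+\tau)\ge i\partial\bar\partial\phi=:\omega$. Let $F_0\in C_c^\infty(O)$ be constant near each $p$, with the prescribed value. Solve $\bar\partial v=\bar\partial F_0$ with weight $e^{-k\phi-\tau}$. Then $v$ vanishes at the given points, and $F=F_0-v$ is holomorphic with $\int_O|F|^2e^{-k\phi}d\mu<\infty$.

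The fibers of the maps $a_y$ are two-sided translates of a single isotropy group. They are therefore algebraic subvarieties of matrix space of one and the same dimension and degree. So their intersections with the compact set $B_1$ have uniformly bounded volume. The mean value inequality on $G$ and the coarea formula give, with constants independent of $y$,
$$|F(y)|^2\le c\int_{B_1}|F(gy)|^2dg\le c'\int_{B_1\cdot y}|F|^2d\mu.$$
If $\psi(y)\le0$, then $\phi$ is bounded above on $B_1\cdot y$ by a fixed constant. Hence $|F(y)|^2\le c''\int_{B_1\cdot y}|F|^2e^{-k\phi}d\mu$, which tends to zero as $y$ tends to infinity in $O$.
\end{proof}

Let $\mathcal P$ be the cone of continuous plurisubharmonic functions on $Y$ which are bounded above on every sublevel set of $\psi$. It contains $\phi$, and it is $G$-stable by (\ref{LIP}).

\begin{lemma}\label{CORE}
Near each point of $Y$ some element of $\mathcal P$ is strictly plurisubharmonic.
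\end{lemma}

\begin{proof}
The set $S$ of points where this fails is closed and $G$-invariant. Suppose that it is not empty, and let $O\subset S$ be an orbit of maximal dimension. Then $O$ is open in $S$. Choose a small coordinate ball $\B$, centered at a point $y\in O$, with coordinates $z=(z',z'')$ such that $S=O=\{z''=0\}$ near $\overline\B$. By Taylor's formula we may assume that $\phi\ge q+c|z'|^2$ on $O\cap\overline\B$, where $c>0$ and $q(z')$ is a pluriharmonic polynomial with $q(0)=\phi(y)$.

For small $\varepsilon>0$ the function $q_1=q+\varepsilon(1+|z|^2)$ is less than $\phi$ on $S\cap\partial\B$. By continuity, the compact set $\{q_1\ge\phi\}\cap\partial\B$ does not meet $S$. So there is $0\le\eta\in C_c^\infty(Y\setminus S)$ with $q_1-\eta<\phi$ on $\partial\B$. Adding finitely many elements of $\mathcal P$, we find $w\in\mathcal P$ such that $w-\eta$ is plurisubharmonic. The function equal to
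$$\max(w+\phi,\ w-\eta+q_1)\ \text{ on }\B,\qquad w+\phi\ \text{ off }\B,$$
belongs to $\mathcal P$. Near $y$ it coincides with $w+q_1$, which is strictly plurisubharmonic. This contradicts $y\in S$.
\end{proof}

The next lemma is Sibony's argument (\cite{Sib}), applied to a neighbourhood of $\overline X$. We write $\Delta$ for the unit disc.

\begin{lemma}\label{DISCS}
Every $p\in\overline X$ is the center of arbitrarily small coordinate balls $\B$ with the following property. There are $\varepsilon,c>0$ such that each holomorphic map $f:\Delta\to X$ with $f(0)\in\frac12\B$ satisfies $f(\zeta)\in\B$ and $|f(\zeta)-f(0)|\le c|\zeta|$ for $|\zeta|<\varepsilon$.
\end{lemma}

\begin{proof}
Choose $w\in\mathcal P$ and coordinates such that $w\le0$ on $X$ and $w$ is strictly plurisubharmonic on $3\B$, where $\B$ is the unit ball. Let $\vartheta\in C_c^\infty(3\B)$ satisfy $0\le\vartheta\le1$, with $\vartheta=1$ on $2\B$. For $k$ large and all $a\in\frac12\B$, the function $w_a=kw+\vartheta\log(|z-a|/4)$ is plurisubharmonic on $Y$ and non-positive on $X$. If $f(0)=a$, the Schwarz lemma for subharmonic functions gives $w_a(f(\zeta))\le\log|\zeta|$. Since $w$ is bounded below on $\overline\B$, we get $|f(\zeta)-a|\le c|\zeta|$ whenever $f(\zeta)\in\overline\B$. Thus $f(\zeta)$ cannot reach $\partial\B$ while $|\zeta|<1/(2c)$.
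\end{proof}

\section{Hyperbolicity}

Recall that $X$ is taut if every sequence of holomorphic maps $\Delta\to X$ has a subsequence which either converges locally uniformly in $X$ or is compactly divergent.

\begin{theorem}\label{MAIN}
Let $X\subset Y$ satisfy $(*)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ contains no non-trivial orbit of a complex one-parameter subgroup of $G$.
\item[(ii)] $X$ contains no entire curve.
\item[(iii)] $X$ is Kobayashi hyperbolic.
\item[(iv)] $X$ is taut.
\end{enumerate}
If $Y$ is homogeneous or spherical, they are also equivalent to
\begin{enumerate}
\item[(v)] There is a $G$-equivariant isomorphism of $Y$ onto a locally closed subvariety of a finite dimensional $G$-module, under which the image of $X$ is bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Rightarrow$(i) and (v)$\Rightarrow$(iii) are standard (cf.\ \cite{Kob}). Assume (i). By Proposition~\ref{DICH} the results of Section~4 apply.

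\medskip\noindent
{\it Tautness.} Let $f_j:\Delta\to X$ be holomorphic, and let $Y^+$ be the one point compactification of $Y$. Suppose that $\zeta_j$ and $\zeta_j'$ tend to the same point of $\Delta$ and that $f_j(\zeta_j)\to p\in Y$. Then $f_j(\zeta'_j)\to p$ by Lemma~\ref{DISCS}. The same holds along subsequences, so the $f_j$ are equicontinuous as maps to $Y^+$. We may therefore assume that they converge locally uniformly to a continuous map $f:\Delta\to Y^+$. On $f^{-1}(Y)$ this map is holomorphic and $\psi\circ f\le0$.

If $f\equiv\infty$, the sequence is compactly divergent. Otherwise let $O$ be an orbit of maximal dimension among those which meet $f(\Delta)$. Then $f^{-1}(O)$ is open. Take $F$ as in Lemma~\ref{L2}, non-zero at some point of $O\cap f(\Delta)$, and extend $F\circ f$ by zero outside $f^{-1}(O)$. The extension is continuous on $\Delta$ and holomorphic off its zero set, hence holomorphic by Rad\'o's theorem. So $\Delta\setminus f^{-1}(O)$ is discrete. As $Y$ is affine, the maximum principle for the $f_j$ on small circles shows that $f(\Delta)\subset Y$. Finally, the subharmonic function $\psi\circ f\le0$ is either negative or identically zero. In the first case $f(\Delta)\subset X$, and in the second the sequence is compactly divergent. This proves (iv).

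\medskip\noindent
{\it The homogeneous case.} Let $Z=G/H\subset Y$ be the zero section. By Lemma~\ref{L2}, the functions in $\mathcal O(Z)$ which are bounded on $X\cap Z$ separate the points of $Z$. Convolve them over $U$ with $U$-finite approximations of the identity. The resulting functions are still bounded on $X\cap Z$, and they are regular by Lemma~\ref{RUNGE}. So the algebra of regular functions on $Z$ which are bounded on $X\cap Z$ separates the points of $Z$.

This algebra is $U$-stable, hence a union of finite dimensional $G$-modules. Since $Z\times Z$ is Noetherian, one of these modules, say $E$, already separates points. The evaluation map $\iota:Z\to E^*$ is an injective equivariant morphism, so it is an isomorphism onto an orbit. Moreover $\iota(X\cap Z)$ is bounded. This proves (v) when $Y=Z$.

\medskip\noindent
{\it The spherical case.} Let $\pi:Y\to Z$ be the bundle projection. As $\C[Y]$ is multiplicity free, each primitive function is homogeneous on the fibers. By its construction, $\psi$ is then invariant under fiberwise rotations. Hence $X$ has balanced fibers and $\pi(X)=X\cap Z$.

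After conjugating $H$ we may assume that $z_0=[e,0]\in X$. Fix a norm on $W$. Lemma~\ref{DISCS}, applied to the discs $\zeta\mapsto[e,\zeta w]$, shows that the fiber of $X$ over $z_0$ is bounded (cf.\ \cite{Kod}). Choose $c,\varepsilon>0$ such that this fiber lies in $\{|w|<e^c\}$, and such that $[g,w]\in X$ whenever $|g|\le\varepsilon$ and $|w|\le e^{-c}$.

Let $[g,e^\tau w]\in X$, with $|w|=1$ and $\tau\in\R$. Write $g=k\exp(a\xi)$, with $a=|g|$ and $\xi\in i\mathfrak u$ of norm one. The function
$$(\zeta_1,\zeta_2)\mapsto\psi([\exp(\zeta_1\xi),e^{\zeta_2}w])$$
is plurisubharmonic and independent of the imaginary parts, hence convex. It is negative at $(-\varepsilon,-c)$ and at $(a,\tau)$, so also at $(0,\frac{\varepsilon\tau-ac}{a+\varepsilon})$. It follows that $\tau<c+2c|g|/\varepsilon$.

Consequently each $F\in\C[Y]$ is bounded, at the points $[g,w]\in X$, by a polynomial in $\|g\|$. The function $z\mapsto\min\{\|g\|:gz_0=z\}$ is semialgebraic and locally bounded on the affine variety $Z$, so it has polynomial growth. If $q_1,\dots,q_r$ generate $\C[Z]$, we obtain constants $c',l$, depending on $F$, with
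$$|F|\le c'\Big(1+\sum_i|q_i\circ\pi|\Big)^l\quad\text{on }X.$$

Identify $Z$ with $\iota(Z)$, and let $\overline Z$ be its closure in $E^*$. All elements of $\C[\overline Z]$ are bounded on $X\cap Z$. Choose finitely many $f_j\in\C[\overline Z]$ whose common zero set is $\overline Z\setminus Z$. For large $k$ all the products $f_j^kq_i$ belong to $\C[\overline Z]$. Hence the functions $f_j\circ\pi$ and $(f_j\circ\pi)^{kl}F$ are bounded on $X$. Let $F$ run over a finite set of generators of $\C[Y]$. All the functions so obtained lie in a finite dimensional $G$-module $E_1\subset\C[Y]$ whose elements are bounded on $X$. The sets $\{f_j\circ\pi\ne0\}$ cover $Y$, and the evaluation map $Y\to E_1^*$ embeds each of them as a closed subvariety of the corresponding open set $\{f_j\ne0\}$ of $E_1^*$. This proves (v).
\end{proof}

\begin{remark}\label{SHARP}
If $Y$ is only assumed to have an open orbit, (ii) does not imply (iii). Following Azukawa (\cite{Azu}), consider the pseudoconvex balanced domain
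$$D=\Big\{(z,w)\in\C^2:\ |z|<1,\ \ \sum_{j\ge1}2^{-j}\log|z-w/j|<0\Big\}.$$
It is unbounded, as it contains the points $(1/2,j/2)$. On an entire curve in $D$ the coordinate $z$ would be constant. For fixed $z$ the sum is a non-constant subharmonic function of $w\in\C$, so Liouville's theorem rules out such a curve.

Let $X$ be the set of complex $2\times2$ matrices $A$ such that $aA\in D$ for all row vectors $a$ with $|a|\le1$. This is a pseudoconvex balanced domain, invariant under left multiplication by $U(2)$, and $GL(2,\C)$ has an open orbit in the space of matrices. Both rows of any $A\in X$ lie in $D$, so $X$ contains no entire curve. But $X\supset D\times\{0\}$ is balanced and unbounded, hence not Kobayashi hyperbolic.
\end{remark}

\section{Homogeneous spaces and disc bundles}

In the homogeneous case, failure of hyperbolicity forces an additional global symmetry. Let $X\subset G/H$ be a $U$-invariant Stein domain with connected preimage $\Omega\subset G$, so that $(*)$ holds by Lemma~\ref{RUNGE}. Put
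$$\mathfrak s=\{\xi\in\g:\ \Omega\exp(\zeta\xi)=\Omega\ \text{ for all }\zeta\in\C\}.$$
This is the largest complex subalgebra in the Lie algebra of the right stabilizer of $\Omega$. It contains $\mathfrak h$ and is $Ad_H$-stable.

\begin{prop}\label{STAB}
The conditions {\rm(i)--(v)} of Theorem~\ref{MAIN} hold if and only if $\mathfrak s=\mathfrak h$.
\end{prop}

\begin{proof}
An element of $\mathfrak s\setminus\mathfrak h$ yields entire curves in $X$. Conversely, if the conditions fail, the proof of Theorem~\ref{MAIN} shows that the second alternative of Proposition~\ref{DICH} occurs. Writing $x=\gamma H$, we get $Ad_{\gamma^{-1}}\xi\in\mathfrak s\setminus\mathfrak h$.
\end{proof}

On $SL(2,\C)$ we use the coordinates of \cite{Ian}, Sect.~4. For $g=\left(\begin{smallmatrix}z_1&z_3\\z_2&z_4\end{smallmatrix}\right)$ put
$$s=|z_1|^2+|z_2|^2,\qquad t=|z_3|^2+|z_4|^2,\qquad b=\bar z_1z_3+\bar z_2z_4.$$
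Then $st=1+|b|^2$, and the triple $(s,t,b)$ determines the left $SU(2)$-orbit of $g$. Also put
$$n_+(\zeta)=\begin{pmatrix}1&\zeta\\0&1\end{pmatrix},\quad n_-(\zeta)=\begin{pmatrix}1&0\\\zeta&1\end{pmatrix},\quad a(R)=\begin{pmatrix}e^{R/2}&0\\0&e^{-R/2}\end{pmatrix}.$$

\begin{cor}\label{SL2}
Up to right translation, the non-hyperbolic, left $SU(2)$-invariant Stein domains in $SL(2,\C)$ are the whole group, $\{t<1\}$, and $\{st<c\}$ for $c>1$.
\end{cor}

\begin{proof}
The listed domains are Stein and contain entire curves. Conversely, let $\Omega$ be non-hyperbolic. By Proposition~\ref{STAB}, after a right translation $\Omega$ is right invariant under $n_-(\C)$ or under the diagonal torus. It is then a union of level sets of $t$, respectively of $st$. On the curve $n_+(\zeta)a(R)$ one has $t=e^{-R}(1+|\zeta|^2)$ and $st=1+|\zeta|^2$. The maximum principle for $\psi$ on these curves shows that, with each level set, $\Omega$ contains all the lower ones. A further translation by some $a(R)$ takes $\{t<c\}$ to $\{t<1\}$.
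\end{proof}

Now let $U/K$ be an irreducible compact Hermitian symmetric space, with $U$ simply connected. Write $\g=\n^-\oplus\mathfrak k^\C\oplus\n^+$ and $N^\pm=\exp\n^\pm$, so that $G=UN^\pm K^\C$. For a character $\chi$ of $K^\C$, let $L^\chi$ be the line bundle over $G/K^\C$ obtained from $G\times\C$ by the identification $[gk,z]=[g,\chi(k)z]$. A normalized, $U$-equivariant disc bundle in $L^\chi$ is a domain
$$\Omega_\varphi=\{[g,z]:\ |z|e^{\varphi(g)}<1\},$$
where $\varphi:G\to\R$ is upper semicontinuous, $\varphi(e)=0$, and $\varphi(ugk)=\varphi(g)+\log|\chi(k)|$ for $u\in U$, $k\in K^\C$. As in \cite{Ian}, Prop.~3.1, it is Stein if and only if $\varphi$ is plurisubharmonic. We write $\Omega_\varphi^*$ for the complement of the zero section.

After exchanging $\n^+$ and $\n^-$ if necessary, there is a unit vector $v$ in an irreducible $G$-module which is fixed by $N^+$ and on which $K^\C$ acts by $\chi$. Put $\varphi_{max}(g)=\log\|gv\|$.

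\begin{theorem}\label{HERM}
Let $\Omega_\varphi$ be Stein and normalized.
\begin{enumerate}
\item[(i)] $\Omega_\varphi$ is contained in $\Omega_{\varphi_{max}}$, and $\Omega^*_{\varphi_{max}}$ contains entire curves.
\item[(ii)] If $\varphi\ne\varphi_{max}$, then $\Omega_\varphi^*$ is Kobayashi hyperbolic and taut, and it embeds $U\times S^1$-equivariantly as a bounded subset of a finite dimensional module.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $\eta\in\n^+$, the subharmonic function $\zeta\mapsto\varphi(\exp\zeta\eta)$ is rotation invariant, as one sees by conjugating with the center of $K$. So $\varphi\ge0=\varphi_{max}$ on $N^+$, and therefore $\varphi\ge\varphi_{max}$ on $G$. The curves $[\exp\zeta\eta,\frac12]$ lie in $\Omega^*_{\varphi_{max}}$.

(ii) The group $G\times\C^*$ acts transitively on the complement of the zero section of $L^\chi$, with isotropy $H=\{(k,\chi(k)^{-1})\}$. The domain $\Omega_\varphi^*$ is Stein and has connected preimage in $G\times\C^*$. If the conclusion fails, Proposition~\ref{STAB} shows that $\mathfrak s/\mathfrak h$ is a non-zero $H$-submodule of
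$$(\g\oplus\C)/\mathfrak h\cong\n^-\oplus\C\oplus\n^+.$$
The three summands are irreducible and pairwise inequivalent. The middle one is not in $\mathfrak s/\mathfrak h$, because the fibers have finite radius. So $\varphi$ is right invariant under $N^+$ or under $N^-$.

In the first case $\varphi=\varphi_{max}$. In the second, $\varphi_{max}\le\varphi=0$ on $N^-$, so the polynomial map $n\mapsto nv$ is constant on $N^-$. Then $v$ is $G$-fixed and $\chi$ is trivial, and $\varphi=0=\varphi_{max}$ on $UN^-K^\C=G$.
\end{proof}

\section{A characterization of completeness}

We return to $U=SU(2)$, with diagonal torus $K$, and to the bundles $L^m$ over $Q^2$ with $m\ne0$. By \cite{Ian}, Lemma~5.1, we may take $m>0$. Define $h\ge0$ by $\sinh2h=|b|$. By \cite{Ian}, Sect.~5, the normalized Stein bundle $\Omega_\rho^*$ is finitely covered by the Stein domain
$$\widetilde\Omega=\{g\in SL(2,\C):\ \beta(\log|b|)+\log t<0\},$$
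where
$$\beta(\log\sinh2h)=\frac2m\log\frac{\rho(h)}{\rho_{max}(h)}.$$
The function $\beta$ is convex and non-decreasing, and $\beta(-\infty)=0$ (see the Claim in the proof of Thm.~5.4 there). Completeness of $\Omega_\rho^*$ is equivalent to that of $\widetilde\Omega$ (\cite{Kob}, Thm.~3.2.8).

Assume that $\rho\ne\rho_{max}$, so that $\beta$ is unbounded and $\widetilde\Omega$ is hyperbolic. Put $R=-\log t$, and for $R>0$ let $r(R)=\sup\{e^x:\beta(x)<R\}$. Then $\log r$ is concave, increasing and unbounded, and
$$\widetilde\Omega=\{R>0,\ |b|<r(R)\}.$$
Fix $R_1>0$ with $r(R_1)\ge1$, and let $\kappa$ be the Kobayashi--Royden metric of $\widetilde\Omega$. The first lemma below controls the approach to infinity, and the second the approach to the boundary.

\begin{lemma}\label{EST}
On $\widetilde\Omega$ one has $|dR|\le2\big(R+\sqrt2\,r(R+R_1)\big)\,\kappa$.
\end{lemma}

\begin{proof}
Consider a holomorphic map from a neighbourhood of $\overline\Delta$ to $\widetilde\Omega$, and regard $z_i,s,t,b,R$ as functions on the disc. Let $R_0=R(0)$. After multiplying on the left by an element of $U$, we have $z_4(0)=0$. Then $|z_3(0)|=e^{-R_0/2}$, and the gradient of $R$ at $0$ has length $2|z_3'(0)/z_3(0)|$.

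Since $|z_3|<1$, we can write $z_3=\Pi e^{-q}$ on $\Delta$, where $\Pi$ is a finite Blaschke product with zeros $a_i$ and ${\rm Re}\,q\ge0$. Then $|q'(0)|\le2\,{\rm Re}\,q(0)\le R_0$. With $\nu=\sum\log(1/|a_i|)$, superadditivity of $\sinh$ gives
$$|\Pi'(0)/\Pi(0)|\le\sum_i\big(|a_i|^{-1}-|a_i|\big)\le2\sinh\nu\le e^\nu.$$

Let $\langle\cdot\rangle$ denote the mean over the unit circle. As $st\ge1$ and $\log s$ is subharmonic, $-\log t(0)\le\langle\log s\rangle$. By Jensen's formula,
$$\nu\le\tfrac12\langle\log t\rangle-\tfrac12\log t(0)\le\tfrac12\langle\log(1+|b|^2)\rangle\le\log\sqrt2+\langle\log r(R+R_1)\rangle.$$
Now $\log r$ is concave and increasing, and $R$ is superharmonic. So the last mean is at most $\log r(R_0+R_1)$. Altogether $|z_3'(0)/z_3(0)|\le R_0+\sqrt2\,r(R_0+R_1)$.
\end{proof}

\begin{lemma}\label{PEAK}
Near each $p\in\partial\widetilde\Omega$ there is a holomorphic function $F$ with $|F(p)|=1$ and $|F|<1$ at the points of $\widetilde\Omega$.
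\end{lemma}

\begin{proof}
The domain $\widetilde\Omega$ is Runge by Lemma~\ref{RUNGE}, and it satisfies $(*)$ for the group $U\times K$, with $K$ acting on the right. For a suitable Borel subgroup, the primitive functions are the multiples of the monomials in $z_1,z_3$. For $0\le\alpha\le1$ put $\Phi_\alpha=|z_1|^\alpha|z_3|^{1-\alpha}$, with $0^0=1$.

Exhaust $\widetilde\Omega$ by invariant compact sets $C_j$. Lemma~\ref{HULL} gives $\alpha_j\in[0,1]$ and $k_j\in U$ with $\Phi_{\alpha_j}\le\Phi_{\alpha_j}(k_jp)$ on $C_j$. We may assume that $\alpha_j\to\alpha$ and $k_j\to k$. The function $(\alpha,g)\mapsto\Phi_\alpha(g)$ is upper semicontinuous, and it is continuous where $z_1z_3\ne0$. Hence $\Phi_\alpha\le\Phi_\alpha(kp)$ on a dense subset of $\widetilde\Omega$, and so on all of $\widetilde\Omega$. In particular $\Phi_\alpha(kp)>0$. Thus near $p$ the function $g\mapsto\Phi_\alpha(kg)/\Phi_\alpha(kp)$ is the modulus of a non-constant holomorphic function $F$. The inequality $|F|\le1$ on $\widetilde\Omega$ is strict by the maximum principle.
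\end{proof}

\begin{theorem}\label{COMPLETE}
Let $m\ne0$ and let $\Omega_\rho\subset L^m$ be Stein and normalized. Then $\Omega^*_\rho$ is complete hyperbolic if and only if
$$\int_0^\infty e^{-2h}\log\rho(h)\,dh=\infty.$$
\end{theorem}

\begin{proof}
For $\rho=\rho_{max}$ the integral is finite and $\Omega^*_\rho$ is not hyperbolic. So let $\rho\neq\rho_{max}$. Substitute $R=\beta(x)$, apply Tonelli's theorem, and then substitute $e^x=\sinh2h$. Since $\log\rho_{max}(h)=O(h)$, this shows that the integrals
$$\int^\infty\frac{dR}{r(R)},\qquad\int^\infty e^{-x}\beta(x)\,dx,\qquad\int^\infty e^{-2h}\log\rho(h)\,dh$$
converge or diverge together.

Assume first that they converge, and put $\sigma(R)=\min\big(r(R/2),\frac12e^{R/4}\big)$. On the curves $n_\pm(\zeta)a(R)$ one has $|b|=|\zeta|$ and $-\log t\ge R-\log(1+|\zeta|^2)$. So for large $R$ both curves lie in $\widetilde\Omega$ for $|\zeta|<\sigma(R)$. Hence the Kobayashi distance from $a(R)$ to $n_\pm(1)a(R)$ is at most $2/\sigma(R)$. The two points
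$$n_-(1)a(R)\qquad\text{and}\qquad n_+(1)a(R+\log2)$$
both have $(s,t,b)=(2e^R,e^{-R},1)$, so they lie in the same $U$-orbit. As $U$ acts by isometries, each point of $Ua(R)$ is within distance $4/\sigma(R)$ of $Ua(R+\log2)$. The series $\sum_j1/\sigma(j\log2)$ converges. We thus obtain a Cauchy sequence $g_j\in Ua(j\log2)$, which has no limit in $\widetilde\Omega$.

Now assume that the integrals diverge, and put $\tilde r(R)=\sqrt2\,r(R+R_1)$. We claim that $\int^\infty dR/(R+\tilde r(R))=\infty$. This is clear if $\tilde r(R)\ge R$ for all large $R$. Otherwise there are arbitrarily large $R$ with $\tilde r(R)<R$, and for each of them the integral over $[R/2,R]$ is at least $1/4$.

Suppose that some Cauchy sequence in $\widetilde\Omega$ does not converge. Joining the points of a subsequence, we get a curve of finite $\kappa$-length which has no limit in $\widetilde\Omega$. By Lemma~\ref{EST} and the claim, $R$ is bounded on this curve. Then $|b|$ and $s=(1+|b|^2)e^R$ are bounded too, so the curve is relatively compact in $SL(2,\C)$. By Lemma~\ref{DISCS}, $\kappa$ dominates a Hermitian metric of $SL(2,\C)$ along it. Therefore the curve converges to a point $p\in\partial\widetilde\Omega$.

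Take $F$ as in Lemma~\ref{PEAK}, and a ball $\B$ about $p$ as in Lemma~\ref{DISCS} on which $F$ is defined. The Schwarz lemma gives $\kappa\ge\varepsilon|dF|/(1-|F|^2)$ on $\widetilde\Omega\cap\frac12\B$. Since $|F|\to1$ along the curve, its length is infinite. This contradiction shows that $\widetilde\Omega$ is complete.
\end{proof}

\begin{remark}
Both cases occur, because $\log s$, $\log t$ and $\cosh2h=\sqrt{st}$ are plurisubharmonic. For $\rho=(\cosh2h)^c$ with $c>|m|/2$, the bundle $\Omega_\rho^*$ is Stein, taut and has a bounded equivariant realization, but it is not complete. For $\rho=\rho_{max}\exp(\cosh2h-1)$ it is Stein and complete hyperbolic.
\end{remark}

\end{document}
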